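\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The discrete Jacobi--Riesz transform]{The discrete Riesz transform for Jacobi expansions:\\ a short proof of the weighted inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arenas, Ciaurri, and Labarga proved weighted $\ell^p$ and weak type $(1,1)$ inequalities for the Riesz transform attached to the recurrence relation of the Jacobi polynomials with $\alpha,\beta\ge -1/2$. We give a short proof that needs no size or smoothness estimate for the kernel. For $\alpha>-1/2$ the kernel is exactly $\langle u_m,v_n\rangle/(n-m+1/2)$, where $\{u_m\}$ and $\{v_n\}$ are bounded sequences in a Hilbert space, and for $\alpha=-1/2$ it is explicit. The inequalities are then inherited from the discrete Hilbert transform. The argument covers every $\beta>-1$.
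\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\alpha,\beta>-1$ and $n\in\mathbb{N}=\{0,1,2,\dots\}$, let $p_n^{(\alpha,\beta)}$ be the Jacobi polynomial $P_n^{(\alpha,\beta)}$ divided by its norm in $L^2([-1,1],d\mu_{\alpha,\beta})$, where
\[
d\mu_{\alpha,\beta}(x)=(1-x)^\alpha(1+x)^\beta\,dx.
\]
In this orthonormal basis, multiplication by $x-1$ is represented by a tridiagonal matrix $\mathcal{J}^{(\alpha,\beta)}$, which plays the role of a Laplacian on $\mathbb{N}$. It factors as $\mathcal{J}^{(\alpha,\beta)}=-\delta^\star\delta$ (see \cite{ACL-JacI}), with
\[
\delta f(n)=d_nf(n)-e_nf(n+1).
\]
Here $d_0=\sqrt{2(\alpha+1)/(\alpha+\beta+2)}$,
\[
d_n=\sqrt{\frac{2(n+\alpha+\beta+1)(n+\alpha+1)}{(2n+\alpha+\beta+1)(2n+\alpha+\beta+2)}},\qquad n\ge1,
\]
and
\[
e_n=\sqrt{\frac{2(n+\beta+1)(n+1)}{(2n+\alpha+\beta+2)(2n+\alpha+\beta+3)}},\qquad n\ge0.
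\]
On a finitely supported sequence $f$, the heat semigroup and the fractional integrals act by
\[
W_t^{(\alpha,\beta)}f(n)=\sum_{m=0}^\infty f(m)\int_{-1}^1e^{-(1-x)t}p_m^{(\alpha,\beta)}(x)p_n^{(\alpha,\beta)}(x)\,d\mu_{\alpha,\beta}(x)
\]
and
\[
(-\mathcal{J}^{(\alpha,\beta)})^{-\sigma}f(n)=\frac{1}{\Gamma(\sigma)}\int_0^\infty W_t^{(\alpha,\beta)}f(n)\,t^{\sigma-1}\,dt,
\]
and, for $\alpha\ge-1/2$, the Riesz transform is
\begin{equation}
\label{eq:Riesz-def}
\mathcal{R}f(n)=\lim_{\sigma\to\frac12^-}\delta(-\mathcal{J}^{(\alpha,\beta)})^{-\sigma}f(n).
\end{equation}
As in \cite{ACL-JacII}, this operator is extended to $\ell^2(\mathbb{N})$ by continuity (see Section~\ref{sec:kernel}).

Harmonic analysis of this kind was developed in \cite{Ciau-et-al} for the discrete Laplacian on $\mathbb{Z}$, in \cite{Bet-et-al} for ultraspherical expansions, and by A.~Arenas, \'O.~Ciaurri, and E.~Labarga, starting with \cite{ACL-JacI}, for Jacobi expansions. The operator $\mathcal{R}$ transplants Jacobi coefficients from the parameters $(\alpha,\beta)$ to $(\alpha+1,\beta)$, so its $\ell^p$ theory with power weights goes back to R.~Askey \cite{Askey}, who worked with asymptotic expansions. Muckenhoupt weights and the weak type $(1,1)$ are the subject of \cite{ACL-JacII}; other transplantation operators are handled by the same method in \cite{ACL-Trans}. That method splits the operator into four pieces according to parity and applies the local Calder\'on--Zygmund theory of \cite{Bet-et-al} to each of them. Most of the work lies in the size and, above all, the smoothness estimates for the kernel. The aim of this note is to prove the main theorem of \cite{ACL-JacII} without any of these steps.

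To state it we need some notation. Given a weight $w$, that is, a strictly positive sequence, the spaces $\ell^p(\mathbb{N},w)$, $1\le p<\infty$, and $\ell^{1,\infty}(\mathbb{N},w)$ are defined by the finiteness of
\[
\|f\|_{\ell^p(\mathbb{N},w)}=\Big(\sum_{n=0}^\infty|f(n)|^pw(n)\Big)^{1/p}
\quad\text{and}\quad
\|f\|_{\ell^{1,\infty}(\mathbb{N},w)}=\sup_{\lambda>0}\lambda\,w(\{|f|>\lambda\}),
\]
where $w(S)=\sum_{n\in S}w(n)$. We write $w\in A_p(\mathbb{N})$ if
\[
\sup_I\Big(\frac1{|I|}\sum_{k\in I}w(k)\Big)\Big(\frac1{|I|}\sum_{k\in I}w(k)^{-1/(p-1)}\Big)^{p-1}<\infty,
\]
where $I$ runs over the finite intervals of $\mathbb{N}$ and $|I|$ is the number of points of $I$. For $p=1$ the second factor is to be read as $\max_{k\in I}w(k)^{-1}$. The same definitions apply on $\mathbb{Z}$.

\begin{thm}
\label{th:main}
Let $\alpha\ge-1/2$ and $\beta>-1$.
\begin{enumerate}
\item[(a)] For $1<p<\infty$ and $w\in A_p(\mathbb{N})$ there is a constant $C$ such that
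\[
\|\mathcal{R}f\|_{\ell^p(\mathbb{N},w)}\le C\|f\|_{\ell^p(\mathbb{N},w)},\qquad f\in\ell^2(\mathbb{N})\cap\ell^p(\mathbb{N},w).
\]
\item[(b)] For $w\in A_1(\mathbb{N})$ there is a constant $C$ such that
\[
\|\mathcal{R}f\|_{\ell^{1,\infty}(\mathbb{N},w)}\le C\|f\|_{\ell^1(\mathbb{N},w)},\qquad f\in\ell^2(\mathbb{N})\cap\ell^1(\mathbb{N},w).
\]
\end{enumerate}
Hence $\mathcal{R}$ has a unique bounded linear extension $\ell^p(\mathbb{N},w)\to\ell^p(\mathbb{N},w)$ in the first case, and $\ell^1(\mathbb{N},w)\to\ell^{1,\infty}(\mathbb{N},w)$ in the second.
\end{thm}

For $\beta\ge-1/2$ this is \cite[Theorem~1.1]{ACL-JacII}; the wider range of $\beta$ requires no extra work. The main point of our proof is that, for $\alpha>-1/2$, the kernel of $\mathcal{R}$ has the form
\[
\frac{\langle u_m,v_n\rangle}{n-m+1/2}
\]
with $\{u_m\}$ and $\{v_n\}$ bounded in a Hilbert space. By a classical averaging argument, such a numerator preserves the weighted inequalities of the discrete Hilbert transform.

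We obtain this formula from Green's identity for the Jacobi differential equation. That identity is also the starting point of the kernel estimates in \cite{ACL-JacII,ACL-Trans}, where it is applied on intervals depending on $m$ and $n$. We apply it once, on the whole interval, and read the resulting integral as an inner product. The earlier argument closest to ours is in \cite{ACL-Conv}. There Green's identity expresses the multiplier of an interval through finitely many operators of Hilbert type multiplied by bounded scalar sequences, and our case $\alpha=-1/2$ follows the same pattern. Writing a matrix as $\langle u_m,v_n\rangle$ is the standard device of the theory of Schur multipliers, see \cite[Chapter~5]{Pisier}.

Section~\ref{sec:Hilbert} collects what we need about the discrete Hilbert transform, and Section~\ref{sec:kernel} computes the kernel of $\mathcal{R}$. In Section~\ref{sec:proof} we deduce Theorem~\ref{th:main} from two propositions, which are proved in Section~\ref{sec:propos}.

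%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The discrete Hilbert transform and Hilbert space valued sequences}
\label{sec:Hilbert}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The only result on singular integrals that we use is due to R.~Hunt, B.~Muckenhoupt, and R.~Wheeden.

\begin{thm}[Theorem 10 in \cite{HMW}]
\label{thm:HMW}
Let $1\le p<\infty$ and $\omega\in A_p(\mathbb{Z})$. The operator
\[
Hg(k)=\sum_{j\in\mathbb{Z}\setminus\{k\}}\frac{g(j)}{k-j}
\]
is bounded on $\ell^p(\mathbb{Z},\omega)$ if $p>1$, and from $\ell^1(\mathbb{Z},\omega)$ into $\ell^{1,\infty}(\mathbb{Z},\omega)$ if $p=1$.
\end{thm}

Let us call a kernel $K:\mathbb{N}\times\mathbb{N}\to\mathbb{R}$ \emph{admissible} if the operator
\[
T_Kf(n)=\sum_{m=0}^\infty f(m)K(m,n)
\]
satisfies, on finitely supported sequences, all the inequalities stated for $\mathcal{R}$ in Theorem~\ref{th:main}. Linear combinations of admissible kernels are admissible.

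\begin{lem}
\label{lem:Hilbert}
The kernels
\[
\frac{1}{n-m+1/2}\qquad\text{and}\qquad\frac{1}{n+m+c},\quad c>0,
\]
are admissible.
\end{lem}

\begin{proof}
Given $w\in A_p(\mathbb{N})$, put $\omega(k)=w(\lfloor|k|/2\rfloor)$. The map $k\mapsto\lfloor|k|/2\rfloor$ is at most four-to-one and sends each interval $I\subset\mathbb{Z}$ onto an interval of $\mathbb{N}$ with at most $|I|$ points, so $\omega\in A_p(\mathbb{Z})$. Let $g(2m)=f(m)$ for $m\in\mathbb{N}$, and $g=0$ elsewhere. Then $\|g\|_{\ell^p(\mathbb{Z},\omega)}=\|f\|_{\ell^p(\mathbb{N},w)}$,
\[
\sum_{m=0}^\infty\frac{f(m)}{n\mp m+1/2}=\pm2Hg(\pm(2n+1)),\qquad\text{and}\qquad\omega(\pm(2n+1))=w(n).
\]
By Theorem~\ref{thm:HMW}, both kernels $1/(n\mp m+1/2)$ are admissible. For general $c$, use $1/(n+m+c)\le C/(n+m+1/2)$ and replace $f$ by $|f|$.
\end{proof}

The next lemma is a form of the theorem of J.~Marcinkiewicz and A.~Zygmund \cite{MZ}; for operators of weak type see \cite{RT} and the references given there. We include the usual Gaussian proof.

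\begin{lem}
\label{lem:MZ}
Let $K$ be admissible and let $\{u_m\}_{m\ge0}$ and $\{v_n\}_{n\ge0}$ be bounded sequences in a real Hilbert space. Then $\langle u_m,v_n\rangle K(m,n)$ is admissible.
\end{lem}

\begin{proof}
We may suppose that $\|u_m\|,\|v_n\|\le1$ and that the finitely supported sequence $f$ is real. The new operator sends $f$ to $\langle G(n),v_n\rangle$, where
\[
G(n)=\sum_{m=0}^\infty f(m)K(m,n)u_m,
\]
so it suffices to estimate the sequence $\|G(n)\|$. Let $\xi$ be a standard Gaussian vector in the finite-dimensional space spanned by the $u_m$ with $f(m)\ne0$, and let $Z$ be a standard real Gaussian variable. Put $f_\xi(m)=f(m)\langle u_m,\xi\rangle$. Then $T_Kf_\xi(n)=\langle G(n),\xi\rangle$ has the distribution of $\|G(n)\|Z$, and $f_\xi(m)$ has that of $f(m)\|u_m\|Z$.

For $1<p<\infty$ and $w\in A_p(\mathbb{N})$, it follows that
\begin{align*}
\mathbb{E}|Z|^p\sum_{n=0}^\infty\|G(n)\|^pw(n)&=\mathbb{E}\|T_Kf_\xi\|^p_{\ell^p(\mathbb{N},w)}\\
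&\le C\,\mathbb{E}\|f_\xi\|^p_{\ell^p(\mathbb{N},w)}\le C\,\mathbb{E}|Z|^p\,\|f\|^p_{\ell^p(\mathbb{N},w)}.
\end{align*}
If $\|G(n)\|>\lambda$, then $|T_Kf_\xi(n)|>\lambda$ with probability at least $\kappa=\mathbb{P}(|Z|\ge1)>0$. Thus, for $w\in A_1(\mathbb{N})$,
\[
\kappa\,w(\{\|G\|>\lambda\})\le\mathbb{E}\,w(\{|T_Kf_\xi|>\lambda\})\le\frac{C}{\lambda}\,\mathbb{E}\|f_\xi\|_{\ell^1(\mathbb{N},w)}\le\frac{C}{\lambda}\|f\|_{\ell^1(\mathbb{N},w)}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The kernel of the Riesz transform}
\label{sec:kernel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $\alpha\ge-1/2$ and $\beta>-1$ are fixed. For $a\ge-1/2$, the functions
\[
\varphi_n^a(\theta)=2^{(a+\beta+1)/2}\Big(\sin\frac\theta2\Big)^{a+1/2}\Big(\cos\frac\theta2\Big)^{\beta+1/2}p_n^{(a,\beta)}(\cos\theta),\qquad n\in\mathbb{N},
\]
form an orthonormal basis of $L^2(0,\pi)$. We use two textbook facts about them. The first is the differential equation \cite[eq.~(4.24.2)]{Szego}
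\begin{equation}
\label{eq:ode}
(\varphi_n^a)''=\left(\frac{a^2-1/4}{4\sin^2(\theta/2)}+\frac{\beta^2-1/4}{4\cos^2(\theta/2)}-\Big(n+\frac{a+\beta+1}{2}\Big)^2\right)\varphi_n^a.
\end{equation}
The second is the bound
\begin{equation}
\label{eq:bound}
|\varphi_n^a(\theta)|\le C\min\{1,(n+1)\theta\}^{a+1/2},\qquad 0<\theta\le\pi/2,
\end{equation}
with $C$ independent of $n$ and $\theta$. This is \cite[Theorem~7.32.2]{Szego} in our normalization, since the norm of $P_n^{(a,\beta)}$ is comparable to $(n+1)^{-1/2}$.

We compute the kernel as in \cite{ACL-JacII}. Let $f$ be finitely supported and consider the polynomial $F=\sum_mf(m)p_m^{(\alpha,\beta)}$. For $0<\sigma<1/2$ the function $(1-x)^{-\sigma}$ is $\mu_{\alpha,\beta}$-integrable, and Fubini's theorem gives
\[
(-\mathcal{J}^{(\alpha,\beta)})^{-\sigma}f(n)=\int_{-1}^1(1-x)^{-\sigma}F(x)p_n^{(\alpha,\beta)}(x)\,d\mu_{\alpha,\beta}(x).
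\]
After normalization, the contiguous relation \cite[eq.~(4.5.4)]{Szego} reads
\[
d_np_n^{(\alpha,\beta)}(x)-e_np_{n+1}^{(\alpha,\beta)}(x)=(1-x)p_n^{(\alpha+1,\beta)}(x).
\]
Hence, by dominated convergence, the limit \eqref{eq:Riesz-def} exists and
\[
\mathcal{R}f(n)=\int_{-1}^1(1-x)^{1/2}F(x)p_n^{(\alpha+1,\beta)}(x)\,d\mu_{\alpha,\beta}(x).
\]
With $x=\cos\theta$ this becomes
\[
\mathcal{R}f(n)=\sum_{m=0}^\infty f(m)R(m,n),\qquad R(m,n)=\int_0^\pi\varphi_m^\alpha(\theta)\varphi_n^{\alpha+1}(\theta)\,d\theta.
\]
Thus $R$ is the transition matrix between two orthonormal bases, and $\mathcal{R}$ extends to a unitary operator on $\ell^2(\mathbb{N})$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We need one identity and one estimate, both proved in the next section. Put
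\[
\rho=\frac{2\alpha+2\beta+3}{4}>0.
\]

\begin{propo}
\label{propo:Green}
For all $m,n\in\mathbb{N}$,
\[
\Big(n-m+\frac12\Big)(n+m+2\rho)R(m,n)=
\begin{cases}
\displaystyle\frac{2\alpha+1}{4}\int_0^\pi\frac{\varphi_m^\alpha(\theta)\varphi_n^{\alpha+1}(\theta)}{\sin^2(\theta/2)}\,d\theta,&\alpha>-\frac12,\\[12pt]
\varphi_m^{-1/2}(0)\,(\varphi_n^{1/2})'(0),&\alpha=-\frac12.
\end{cases}
\]
\end{propo}

\begin{propo}
\label{propo:norm}
If $1/2<\gamma<a+1$, then
\[
\int_0^\pi\frac{\varphi_n^a(\theta)^2}{\sin^{2\gamma}(\theta/2)}\,d\theta\le C(n+1)^{2\gamma-1},\qquad n\in\mathbb{N}.
\]
\end{propo}

\begin{proof}[Proof of Theorem \ref{th:main}]
It is enough to show that $R$ is admissible. Indeed, the truncations $f_k=f\chi_{[0,k]}$ of a sequence $f\in\ell^2(\mathbb{N})\cap\ell^p(\mathbb{N},w)$ converge to $f$ in $\ell^2(\mathbb{N})$, so $\mathcal{R}f_k\to\mathcal{R}f$ pointwise, and (a) and (b) pass from $f_k$ to $f$ by Fatou's lemma. The statement on extensions then follows by density.

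Suppose first that $\alpha>-1/2$. Choose $\gamma$ with $1/2<\gamma<\min\{\alpha+1,3/2\}$ and let $\eta=2-\gamma$, so that $1/2<\eta<3/2<\alpha+2$. In the real Hilbert space $L^2((0,\pi)\times(0,\infty),d\theta\,dt)$, consider
\begin{equation}
\label{eq:vectors}
u_m(\theta,t)=\frac{\varphi_m^\alpha(\theta)}{\sin^\gamma(\theta/2)}\,t^{\gamma-1}e^{-(m+\rho)t},\qquad
v_n(\theta,t)=\frac{\varphi_n^{\alpha+1}(\theta)}{\sin^\eta(\theta/2)}\,t^{\eta-1}e^{-(n+\rho)t}.
\end{equation}
By Proposition~\ref{propo:norm},
\[
\|u_m\|^2\le C(m+1)^{2\gamma-1}\frac{\Gamma(2\gamma-1)}{(2m+2\rho)^{2\gamma-1}}\le C,
\]
and the same computation with $(\alpha+1,\eta)$ in place of $(\alpha,\gamma)$ gives $\|v_n\|\le C$. Since $\gamma+\eta=2$,
\[
\langle u_m,v_n\rangle=\frac{1}{n+m+2\rho}\int_0^\pi\frac{\varphi_m^\alpha(\theta)\varphi_n^{\alpha+1}(\theta)}{\sin^2(\theta/2)}\,d\theta.
\]
Therefore Proposition~\ref{propo:Green} says that
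\begin{equation}
\label{eq:factor}
R(m,n)=\frac{2\alpha+1}{4}\,\frac{\langle u_m,v_n\rangle}{n-m+1/2},
\end{equation}
and $R$ is admissible by Lemmas \ref{lem:Hilbert} and \ref{lem:MZ}.

If $\alpha=-1/2$, Proposition~\ref{propo:Green} gives
\[
R(m,n)=\varphi_m^{-1/2}(0)\cdot\frac{(\varphi_n^{1/2})'(0)}{2n+2\rho+1/2}\cdot\left(\frac1{n-m+1/2}+\frac1{n+m+2\rho}\right).
\]
Letting $\theta\to0^+$ in \eqref{eq:bound}, we get $|\varphi_m^{-1/2}(0)|\le C$ and $|(\varphi_n^{1/2})'(0)|\le C(n+1)$. So the first two factors are bounded sequences, and the same two lemmas apply, now with the Hilbert space $\mathbb{R}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Propositions \ref{propo:Green} and \ref{propo:norm}}
\label{sec:propos}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Proposition \ref{propo:Green}]
Write $\varphi=\varphi_m^\alpha$, $\psi=\varphi_n^{\alpha+1}$, and
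\[
M=m+\frac{\alpha+\beta+1}{2},\qquad N=n+\frac{\alpha+\beta+2}{2},
\]
so that $N^2-M^2=(n-m+1/2)(n+m+2\rho)$. By \eqref{eq:ode}, the Wronskian $U=\varphi\psi'-\varphi'\psi$ satisfies
\begin{equation}
\label{eq:Wronskian}
(N^2-M^2)\varphi\psi=\frac{2\alpha+1}{4}\,\frac{\varphi\psi}{\sin^2(\theta/2)}-U',\qquad 0<\theta<\pi.
\end{equation}
We integrate this identity over $(0,\pi)$, and only the endpoints need attention.

Let $h(\theta)=(\sin\frac\theta2)^{\alpha+1/2}(\cos\frac\theta2)^{\beta+1/2}$. Then $\varphi=hA$ and $\psi=hB$, where $A$ is a polynomial in $\cos\theta$, and $B$ is $\sin\frac\theta2$ times a polynomial in $\cos\theta$. Hence
\[
U=h^2(AB'-A'B).
\]
The functions $A$ and $B$ are smooth on $\mathbb{R}$ and $A'(\pi)=B'(\pi)=0$. So $U(\theta)=O((\pi-\theta)^{2\beta+2})$, which tends to $0$ as $\theta\to\pi^-$.

If $\alpha>-1/2$, then $U(\theta)=O(\theta^{2\alpha+1})$ tends to $0$ as $\theta\to0^+$, and the function $\varphi\psi/\sin^2(\theta/2)=O(\theta^{2\alpha})$ is integrable near $0$. This gives the first formula. If $\alpha=-1/2$, the first term on the right of \eqref{eq:Wronskian} vanishes. Moreover, $\varphi$ and $\psi$ are smooth at $0$ and $\psi(0)=0$, so $U(0)=\varphi(0)\psi'(0)$. This gives the second formula.
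\end{proof}

\begin{proof}[Proof of Proposition \ref{propo:norm}]
The integral over $(\pi/2,\pi)$ is at most $2^\gamma$, because $\varphi_n^a$ has norm one. By \eqref{eq:bound} and the substitution $y=(n+1)\theta$, the integral over $(0,\pi/2)$ is at most
\[
C(n+1)^{2\gamma-1}\int_0^\infty\frac{\min\{1,y\}^{2a+1}}{y^{2\gamma}}\,dy,
\]
and the last integral converges for $1/2<\gamma<a+1$.
\end{proof}

Theorem~\ref{th:main} is now proved. We close with a by-product of the factorization.

\begin{rem}
For each $\alpha_0>0$, the constants in Theorem~\ref{th:main} can be taken independent of $\alpha\ge\alpha_0$ and $\beta>-1$. To see this, let $a>0$ and $q=p_k^{(a,\beta)}$. The derivative of $(1-x)^a(1+x)^{\beta+1}q(x)^2$ has integral zero over $(-1,1)$, and $\int_{-1}^1(1+x)qq'\,d\mu_{a,\beta}=k$ by orthogonality. Together these give
\[
\int_0^\pi\frac{\varphi_k^a(\theta)^2}{\sin^2(\theta/2)}\,d\theta=\int_{-1}^1\frac{2q(x)^2}{1-x}\,d\mu_{a,\beta}(x)=\frac{2k+a+\beta+1}{a}.
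\]
In \eqref{eq:vectors} take $\gamma=\eta=1$, and replace $m+\rho$ and $n+\rho$ by the positive numbers $M$ and $N$ above, which have the same sum. Then \eqref{eq:factor} still holds, and
\[
\frac{2\alpha+1}{4}\,\|u_m\|\,\|v_n\|=\frac{2\alpha+1}{4\sqrt{\alpha(\alpha+1)}}
\]
is bounded for $\alpha\ge\alpha_0$. For Hankel transplantation, uniform inequalities of a similar kind were obtained in \cite{Ciaurri} through kernel estimates.
\end{rem}

\end{document}
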